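\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Finding a lightest odd hole or even hole in a weighted graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A shortest odd hole and a shortest even hole in a graph can be found in polynomial time, but the known algorithms need all vertices to have the same weight. We solve both problems in polynomial time for arbitrary nonnegative vertex weights. More generally, we compute a polynomial-size list of holes that contains a lightest hole of nonzero label for every labelling of the edges by an abelian group. The list also contains a minimum-weight basis for the span of all holes, which gives an analogue for holes of Horton's theorem on cycle bases. The proof is self-contained. It shows that the optimal hole can be recovered from a bounded number of vertices by taking neighbourhoods and lightest paths.
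\end{abstract}

\section{Background and motivation}

An induced cycle on at least four vertices is called a {\em hole}. Odd holes and their complements are the obstructions to perfection \cite{crst}, and the search for them has a long history. Kennedy and King \cite{kk} found a shortest odd hole in a claw-free graph in $O(m^2+n^2\log n)$ time, when even detection was open for general graphs. Chudnovsky, Scott, Seymour, and Spirkl \cite{csss} later settled detection, and Chudnovsky, Scott, and Seymour \cite{css} found a shortest odd hole in $O(n^{14})$ time. Even holes were first detected by Conforti, Cornu\'ejols, Kapoor, and Vu\v{s}kovi\'c \cite{even}, and Cheong and Lu \cite{cl} found a shortest one. Chiu, Lai, and Lu \cite{cll} improved the times for shortest odd and even holes to $O(n^{13})$ and $O(n^{23})$.

All of these algorithms count vertices. They rely on the fact that a vertex with two distant neighbours on a hole provides a shortcut, and this fails if the vertex is heavy. Weights cannot be simulated by subdivision either, since subdividing an edge changes which cycles are induced. To our knowledge no polynomial algorithm was known for either weighted problem. We prove the following:

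\begin{theorem}\label{thm:parity}
Given a graph with nonnegative rational vertex weights, in polynomial time we can find a minimum-weight odd hole and a minimum-weight even hole, or determine in each case that none exists.
\end{theorem}

Both problems become NP-hard if we allow a negative weight or put the weights on edges (see Section \ref{sec:end}).

Our method applies to much more than parity. Let $\Gamma$ be an abelian group and let $\ell:E(G)\to\Gamma$. The {\em label} $\ell(P)$ of a path or cycle is the sum of the labels of its edges. Write $2\Gamma=\{\gamma+\gamma \mid \gamma\in\Gamma\}$, and call $p\in\Gamma$ {\em admissible} if $p=0$ or $p\notin2\Gamma$.

\begin{theorem}\label{thm:main}
Given a graph $G$ with nonnegative rational vertex weights, in polynomial time we can compute a list $\mathcal H$ of holes with the following property. For every abelian group $\Gamma$, every $\ell:E(G)\to\Gamma$, and every admissible $p$, if $G$ has a hole with label different from $p$, then $\mathcal H$ contains such a hole of minimum weight.
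\end{theorem}

Theorem \ref{thm:parity} is the case in which $\Gamma=\Z_2$ and every label is $1$. Using $\Z_q$ we get a lightest hole whose length is not divisible by $q$, where $q$ is part of the input. A $0,\pm1$ matrix is balanced precisely if every hole in its bipartite graph has entries summing to $0$ modulo $4$. So we also get a lightest obstruction to balancedness, a property whose recognition was solved in \cite{balanced}.

The list does not depend on the labelling. This has a linear-algebraic consequence, analogous to Horton's polynomial-size list of cycles containing a minimum cycle basis \cite{horton}. Represent each hole by the $0,1$ incidence vector of its edge set.

\begin{corollary}\label{cor:basis}
Every hole of $G$ is an integer combination of members of $\mathcal H$. Over every field, $\mathcal H$ contains a minimum-weight set of holes that is a basis for the span of all holes.
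\end{corollary}

We borrow several ideas. From \cite{csss} we take the use of a longest gap of a major vertex, and Lemma \ref{lem:pierce} plays the role of the heavy-edge theorem in that paper. Its inclusion-exclusion step follows the proof of the Roussel--Rubio lemma \cite{rr}. Minimal shortcuts are studied in \cite{css}, and Cook and Seymour \cite{cook} break ties between shortest paths by weights. Unlike the earlier odd hole algorithms, ours needs no test for pyramids or jewels. We have not optimized the exponent, which is large, and we claim no improved running time for unit weights.

\section{The easy part: Listing constructible sets}

Scale the weights $w$ to integers, number the vertices $v_1,\ldots,v_n$, and replace $w(v_i)$ by $2^{n+1}w(v_i)+2^i$. This preserves strict inequalities between weights of sets. From now on, then, weights are positive and distinct sets have distinct weights. A {\em geodesic} is a path that is lighter than every other path with the same ends. Geodesics are induced.

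We identify paths and holes with their vertex sets, and write $P^*$ for the interior of a path $P$. The set of vertices with a neighbour in $X$ is $N(X)$, and $N[X]=X\cup N(X)$. Two sets are {\em anticomplete} if they are disjoint and no edge joins them.

A set is {\em $k$-constructible} if it ends a sequence of at most $k$ subsets of $V(G)$, each of which is one of the following, where $X$ and $Y$ are earlier terms:
\begin{itemize}
\item $V(G)$ or a single vertex;
\item $X\cup Y$, $X\setminus Y$, or $N(X)$;
\item a geodesic of $G[X]$.
\end{itemize}
There are $O(k^2+kn^2)$ choices for each term. So for fixed $k$ we can list all $k$-constructible sets in polynomial time.

Given $\ell$ and $p$, call a hole {\em critical} if its label is not $p$ but every lighter hole has label $p$. All our results come from the following structure theorem.

\begin{theorem}\label{thm:structure}
There is an absolute constant $k$ such that, whenever $p$ is admissible, a critical hole is $k$-constructible.
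\end{theorem}

Below, {\em bounded} means bounded by an absolute constant, and {\em constructible} means $k$-constructible for bounded $k$. If $X$ is constructible, then a set constructible in $G[X]$ is constructible in $G$.

\section{The structure of a critical hole}

Until Section \ref{sec:end} we fix an admissible $p$ and a critical hole $C$. A hole is {\em light} if it is lighter than $C$. Thus every light hole has label $p$.

\subsection{Arcs, gaps, and connectors}

An {\em arc} is a subpath of $C$, possibly a single vertex. If $J$ is a constructible arc then $N(J)\setminus C$ is constructible, since $N(J)$ contains at most two vertices of $C\setminus J$.

For an arc $J$ and $\tau>0$, we can delete at most $w(J)/\tau$ vertices of $J$ so that each remaining piece has weight at most $\tau$. To do so, walk along $J$ and delete a vertex whenever it would take the current piece above weight $\tau$. We call this {\em cutting $J$ at scale $\tau$}.

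Let $X$ be a vertex or a set of vertices outside $C$. A {\em gap} of $X$ is an arc of positive length whose ends have neighbours in $X$ and whose internal vertices do not.

Let $u$ and $v$ lie outside an induced path or hole $H$. A {\em $u$-$v$ connector through $H$} is a $u$-$v$ path whose interior is a subpath of $H$ in which $u$ and $v$ have exactly one neighbour each. Any subpath of $H$ containing neighbours of both $u$ and $v$ contains the interior of a connector.

\subsection{Frames and windows}

Let $D$ and $R$ be the two arcs between nonadjacent vertices $d_1,d_2\in C$. We call $(D,S)$ a {\em frame} if $S$ is a path outside $C$ and $D\cup S$ induces a light hole. Let $\sigma$ be the label of the path from $d_1$ to $d_2$ through $S$ in this hole. Since $\ell(D)+\sigma=p\ne\ell(C)$, we have
\begin{equation}\label{eq:twist}
\sigma\ne\ell(R).
\end{equation}
Set $G_0=G-N[S\cup\{d_1,d_2\}]$. Cut $D^*$ at scale $w(D^*)/10$, and also delete the two ends of $D^*$. The remaining pieces are the {\em windows} of $D$. They lie in $G_0$ and are anticomplete to $R$. There are boundedly many windows, and they cover all but boundedly many vertices of $D$. Hence $D$ is constructible if its windows are.

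\subsection{Blockers}

Fix a window $A$. Name $d_1$ and $d_2$ so that the part of $D^*$ strictly between $d_1$ and $A$ is heavier than $A$, and let $b$ be the end of $A$ nearer to $d_2$ along $D$.

A vertex $y$ is a {\em blocker} of $A$ if $G_0$ contains a path $F$ from some $a\in A$ to $y$ such that
\begin{itemize}
\item $y$ is the only vertex of $F$ with a neighbour in $R$, and
\item $w(F)<w(A[a,b])$.
\end{itemize}
Such a path is disjoint from $R$. Moreover $y\notin C$, $w(y)<w(A)$, and $y$ has no neighbour in $S\cup\{d_1,d_2\}$.

\begin{lemma}\label{lem:geodesic}
Let $G_1$ be an induced subgraph of $G_0$ containing no blocker of $A$. Then every subpath of $A$ contained in $G_1$ is a geodesic of $G_1$.
\end{lemma}

\begin{proof}
Let the subpath have ends $a$ and $a'$, with $a$ nearer to $d_1$, and suppose $Q$ is a lighter $a$-$a'$ path in $G_1$. The first vertex of $Q$ with a neighbour in $R$ would be a blocker, so $Q$ is anticomplete to $R$. Take an induced $d_1$-$d_2$ path $P$ with vertices in $D[d_1,a]\cup Q\cup D[a',d_2]$. It is lighter than $D$, and $P^*$ is anticomplete to $S\cup R^*$. Therefore $P\cup S$ and $P\cup R$ are both light holes. They have the same label, contradicting (\ref{eq:twist}).
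\end{proof}

\begin{lemma}\label{lem:legs}
Let $y$ and $y'$ be blockers of $A$.
\begin{enumerate}
\item For $i=1,2$ there is an induced $y$-$d_i$ path $L_i$, called a {\em leg} of $y$, such that $L_i^*$ is anticomplete to $S\cup(R\setminus\{d_i\})$ and $w(L_i\setminus\{d_i\})<w(D^*)$.
\item If $y\ne y'$, there is an induced $y$-$y'$ path $Z$, called a {\em link}, such that $Z^*$ is anticomplete to $S\cup R$ and $w(Z)<\frac3{10}w(D^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ and $a$ be as in the definition for $y$, and let $F'$ be the corresponding path for $y'$. Choose $L_i$ inside $F\cup D[a,d_i]$. The weight bound holds for $L_1$ because $F$ is lighter than $A[a,b]$. It holds for $L_2$ because $F$ is lighter than the part of $D^*$ between $d_1$ and $A$. Choose $Z$ inside $F\cup A\cup F'$, which has weight less than $3w(A)$.
\end{proof}

We fix one link for each pair of blockers. Every leg has length at least two.

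\section{A proof sketch}

By Lemma \ref{lem:geodesic}, we can construct a window if we can delete its blockers without damaging it. We apply this to two kinds of frame.

In Section \ref{sec:major} the path $S$ is a single {\em major} vertex, meaning one whose neighbours on $C$ are widely spread compared with its own weight. We choose this vertex so that its gap $D$ is as long as possible. Legs and links create many light holes. Comparing their labels shows that six vertices of $C$ dominate all blockers of a window. So $D$ is constructible, and deleting its neighbours outside $C$ removes every major vertex.

In Section \ref{sec:shortcuts} we take $S$ to be the interior of a lightest shortcut across $C$. All arcs lighter than $S$ are geodesics, and this lets us construct all of $C$ except at most two long gaps of $S$. Each long gap forms a frame with part of $S$. When $p=0$, deleting the neighbours of the arcs we already have, slightly extended, leaves no blockers. When $p\notin2\Gamma$, the surviving blockers are a clique together with a set dominated by a few vertices, and one more step removes them.

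\section{Dealing with major vertices}\label{sec:major}

A vertex $x\notin C$ is {\em minor} if its neighbours in $C$ can be covered by two arcs, each with interior of weight at most $2w(x)$. Otherwise it is {\em major}.

\begin{lemma}\label{lem:major}
Let $x$ be major, and let $I$ and $J$ be arcs that are disjoint or meet only in a common end. If $x$ has no neighbour in $I^*\cup J^*$, then $w(C\setminus(I\cup J))>2w(x)$.
\end{lemma}

\begin{proof}
We can cover $C\setminus(I^*\cup J^*)$ by two arcs whose interiors lie in $C\setminus(I\cup J)$.
\end{proof}

A major vertex has at least three neighbours in $C$. So it forms a hole with each of its gaps of length at least two, and this hole is light by Lemma \ref{lem:major}.

For the next two lemmas, let $x$ be major and let $D$ be a gap of $x$ of length at least two. Let $A$ be a window of the frame $(D,\{x\})$. Number the vertices of $R$ as $0,1,\ldots,r$ from $d_1$ to $d_2$, and write $[i,j]$ for the subpath of $R$ from $i$ to $j$. Set $\xi_i=\ell(xd_i)$, so that (\ref{eq:twist}) reads $\ell(R)\ne\xi_1+\xi_2$. In this section all connectors are through $R$.

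Let $Y$ be the set of blockers adjacent to neither $1$ nor $r-1$. For $y\in Y$, let $f(y)$ and $g(y)$ be its first and last neighbours in $R$; both lie in $[2,r-2]$. Set
\begin{equation}\label{eq:ab}
\alpha(y)=\ell([0,f(y)])+\ell(yf(y)),\qquad
\beta(y)=\ell(yg(y))+\ell([g(y),r]).
\end{equation}
The {\em first} and {\em last} $x$-$y$ connectors are those with interior in $[0,f(y)]$ and $[g(y),r]$ respectively.

\begin{lemma}\label{lem:connectors}
Let $y\in Y$. In (c) and (d), let $y'$ be another member of $Y$ and let $Z$ be their link.
\begin{enumerate}
\item[(a)] All $x$-$y$ connectors have the same label $s(y)$, and $\alpha(y)=\xi_1+s(y)$ and $\beta(y)=\xi_2+s(y)$.
\item[(b)] If $g(y)\ge f(y)+2$, then $2s(y)=p$.
\item[(c)] Every $y$-$y'$ connector with at least two internal vertices has label $p-\ell(Z)$.
\item[(d)] Suppose $K$ is an $x$-$y$ connector and $K'$ is an $x$-$y'$ connector, where $K^*$ is anticomplete to $K'\setminus\{x\}$ and $(K')^*$ is anticomplete to $K\setminus\{x\}$. Then $s(y)+s(y')+\ell(Z)=p$.
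\end{enumerate}
\end{lemma}

\begin{proof}
(a) The hole $L_1\cup[0,f(y)]$ is light, so $\ell(L_1)+\alpha(y)=p$. Let $K$ be an $x$-$y$ connector avoiding $0$ and $1$. Then $L_1\cup K$ induces a hole of weight less than $w(D\cup K^*)+w(x)$, which is light by Lemma \ref{lem:major}. Hence $\ell(L_1)+\xi_1+\ell(K)=p$, and $\ell(K)=\alpha(y)-\xi_1$. In the same way, a connector avoiding $r-1$ and $r$ has label $\beta(y)-\xi_2$.

Every $x$-$y$ connector is of at least one of these two kinds. Since $x$ is major it has a neighbour in $[2,r-2]$, so some connector is of both kinds. This proves (a).

(c) The connector and $Z$ form a hole inside $R\cup Z$. It is light because $w(Z)<w(D^*)$.

(d) The set $K\cup K'\cup Z$ induces a hole. The part of $C$ outside $K^*\cup(K')^*$ weighs more than $2w(x)$ by Lemma \ref{lem:major}. It also weighs more than $2w(Z)$, since it contains $D^*$. So the hole is light.

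(b) The first and last $x$-$y$ connectors form a hole. It is light by the argument for (d), with $y$ in place of $Z$.
\end{proof}

\begin{lemma}\label{lem:pierce}
There is a set $M$ of at most six vertices of $R$ such that every blocker of $A$ has a neighbour in $M$.
\end{lemma}

\begin{proof}
Put $1$ and $r-1$ in $M$. We may assume $Y\neq\emptyset$, and it remains to dominate $Y$ with four vertices.

\medskip\noindent{\bf Case 1: $p\notin2\Gamma$.}

By Lemma \ref{lem:connectors}(b), the neighbours in $R$ of any $y\in Y$ form a vertex or an edge. Suppose $f(y')\ge g(y)+2$ for some $y,y'\in Y$. The $y$-$y'$ connector with interior $[g(y),f(y')]$ has label $\alpha(y')+\beta(y)-\ell(R)$. Apply (c) to it, and apply (d) to the first $x$-$y$ connector and the last $x$-$y'$ connector. We get
$$\alpha(y')+\beta(y)-\ell(R)=s(y)+s(y').$$
By (a) this says $\xi_1+\xi_2=\ell(R)$, a contradiction. Hence for any fixed $y\in Y$, the at most four vertices of $[f(y)-1,g(y)+1]$ dominate $Y$.

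\medskip\noindent{\bf Case 2: $p=0$.}

For $y\in Y$, let $X(y)$ be the set of common neighbours of $x$ and $y$ in $R$. Call $y$ and $y'$ {\em compatible} if their link $Z$ satisfies $s(y)+s(y')+\ell(Z)=0$. Go through $Y$ in nondecreasing order of $|X(y)|$, adding $y$ to a set $T$ whenever it is compatible with all vertices already in $T$. We will show that
\begin{equation}\label{eq:helly}
\textstyle\bigcap_{t\in T}X(t)\ne\emptyset.
\end{equation}
To see that this suffices, take $c$ in the intersection and let $y\in Y$ be nonadjacent to $c$. Then $y\notin T$, so $y$ is incompatible with some $t\in T$ having $|X(t)|\le|X(y)|$. Since $c\in X(t)\setminus X(y)$, there is some $c'\in X(y)\setminus X(t)$. If $c$ and $c'$ were nonadjacent, then (d) would make $t$ and $y$ compatible. So $\{c-1,c,c+1\}$ dominates $Y$.

We now prove (\ref{eq:helly}). For a subpath $I$ of $R$, set $\chi(I)=0$ if $x$ has no neighbour in $I$. Otherwise let $u$ and $v$ be the first and last neighbours of $x$ in $I$, possibly equal, and set
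$$\chi(I)=\ell([u,v])-\ell(xu)-\ell(xv).$$
This is the label lost by rerouting $I$ through $x$. Write $\chi(j)$ for $\chi([j,j])$. We have $\chi(R)\ne0$ by (\ref{eq:twist}). Also, for $i\le j\le k$,
\begin{equation}\label{eq:add}
\chi([i,k])=\chi([i,j])+\chi([j,k])-\chi(j).
\end{equation}
This is immediate unless $j$ is nonadjacent to $x$ and $x$ has neighbours on both sides of $j$ in $[i,k]$. In that case it holds because the gap containing $j$ forms a hole of label $0$ with $x$.

A {\em flag} is a pair $(c,J)$, where $J\subseteq R$ is a gap of $x$ and $c$ is an end of $J$. If $J$ has length at least two, give the flag the {\em charge} $\chi(c)$. The two charges on $J$ then sum to $\chi(J)$, again because $J$ and $x$ form a hole of label $0$. If $J$ is an edge, give its two flags any charges summing to $\chi(J)$. Say that $t\in T$ {\em uses} $(c,J)$ if $t$ is adjacent to $c$ and to another vertex of $J$.

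Let $U$ be a nonempty subset of $T$, and let $c_1<\cdots<c_h$ be the vertices of $R$ with a neighbour in $U$. By (a), $\chi([0,c_1])=\chi([c_h,r])=0$. Consider $I=[c_i,c_{i+1}]$. We claim that $\chi(I)$ is the total charge of those flags $(c,J)$ used by members of $U$ for which $I\subseteq J$ and $c$ is an end of $I$.

Suppose there is such a flag. If $I=J$, then both flags of $J$ are used and the claim holds. Otherwise $J$ has length at least two and $c$ is the only neighbour of $x$ in $I$. Then $\chi(I)=\chi(c)$, as claimed.

Suppose there is no such flag. We must show $\chi(I)=0$, so we may assume $x$ has a neighbour in $I$. There are two possibilities.
\begin{itemize}
\item Some $t\in U$ is adjacent to both ends of $I$. Then $x$ has a neighbour in $I^*$, since otherwise $t$ would use a flag as above. So $I\cup\{t\}$ is a light hole, with label $0$. Rerouting $I$ through $x$ turns it into two $x$-$t$ connectors, with total label $2s(t)=0$ by (b).
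\item No member of $U$ is adjacent to both ends. Then $I$ is the interior of a $t$-$t'$ connector for some $t,t'\in U$. By (c) and compatibility, its label is $s(t)+s(t')$. Rerouting $I$ through $x$ turns it into an $x$-$t$ connector and an $x$-$t'$ connector, with the same total label.
\end{itemize}
In both cases $\chi(I)=0$, which proves the claim.

Each flag used by a member of $U$ is counted for exactly one $I$. So (\ref{eq:add}) gives
$$\chi(R)=(\text{total charge of the flags used by some member of }U)-\sum_{c\in R\cap N(U)}\chi(c).$$
Multiply by $(-1)^{|U|+1}$ and sum over all nonempty $U\subseteq T$. By inclusion-exclusion,
$$\chi(R)=(\text{total charge of the flags used by every member of }T)-\sum_{c\in\bigcap_{t\in T}X(t)}\chi(c),$$
where we have used that $\chi(c)=0$ when $c$ is nonadjacent to $x$. If (\ref{eq:helly}) failed, both sums would be empty. But $\chi(R)\neq0$.
\end{proof}

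\begin{corollary}\label{cor:clean}
Some constructible set is disjoint from $C$ and contains every major vertex.
\end{corollary}

\begin{proof}
We may assume there is a major vertex. Among all gaps of all major vertices choose $D$, a gap of $x$, with the most edges. Every major vertex has a neighbour in $D$, since otherwise it would have a longer gap. So $N(D)\setminus C$ is the desired set, provided $D$ is constructible. This is clear if $D$ is an edge. Otherwise let $A$ be a window of the frame $(D,\{x\})$, and take $M$ from Lemma \ref{lem:pierce}. The graph $G_0-N[M]$ contains $A$ and no blocker of $A$. By Lemma \ref{lem:geodesic}, $A$ is a geodesic of this graph, so it is constructible.
\end{proof}

\section{Dealing with shortcuts}\label{sec:shortcuts}

In this section we assume that there are no major vertices. A {\em shortcut} is a path $P$ with distinct ends in $C$ such that both arcs between its ends have interior heavier than $P^*$. Let $\lambda$ be the least weight of the interior of a shortcut, or $w(C)/2$ if there is no shortcut. In either case $\lambda\le w(C)/2$.

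\begin{lemma}\label{lem:short}
Every arc whose interior has weight at most $10\lambda$ is constructible.
\end{lemma}

\begin{proof}
An arc $J$ with $w(J)\le\lambda$ is a geodesic. Indeed, the other arc between its ends has interior of weight $w(C)-w(J)\ge\lambda$. So a lighter path between these ends would be a shortcut with interior lighter than $\lambda$. Now cut the interior of the given arc at scale $\lambda$.
\end{proof}

If there is no shortcut, Lemma \ref{lem:short} shows that $C$ is constructible. So let $P=u,s_1,\ldots,s_k,v$ be a shortcut whose interior $S$ has weight $\lambda$. It is a geodesic, so every subpath of $S$ is constructible. Call a gap of $S$ {\em long} if its interior weighs more than $10\lambda$.

\begin{lemma}\label{lem:gaps}
The path $S$ is disjoint from $C$ and has at most two long gaps. The set $B$ obtained from $C$ by deleting their interiors is constructible. If there are two long gaps and $k\ge2$, then one component of $B$ has no neighbour in $S$ other than $s_1$, and the other has none other than $s_k$.
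\end{lemma}

\begin{proof}
Suppose $c\in S\cap C$. Neither $P[u,c]$ nor $P[c,v]$ is a shortcut, so each can be replaced by an arc whose interior is no heavier. Together these contain an arc from $u$ to $v$ with interior of weight at most $\lambda$, a contradiction.

Call two vertices of $C$ {\em close} if they are equal or joined by an arc with interior lighter than $\lambda$. By the minimality of $\lambda$, every neighbour of $s_i$ in $C$ is close to $u$ if $i<k$, and close to $v$ if $i>1$. If $k=1$, then $s_1$ is minor. In either case we can cover $N(S)\cap C$ by at most four arcs, each with interior of weight at most $2\lambda$, whose union has at most two components. We may choose these arcs to have their ends in $N(S)$. At most two gaps of $S$ are not contained in one of them, and only these can be long. So $B$ is constructible by Lemma \ref{lem:short}.

Suppose there are two long gaps and $k\geq2$. Vertices in different components of $B$ are not close, and both components meet $N(S)$. So $u$ and $v$ lie in different components, and the last assertion follows.
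\end{proof}

\begin{lemma}\label{lem:long}
Every long gap $D$ of $S$ is constructible.
\end{lemma}

\begin{proof}
Let $R$ be the other arc between the ends of $D$. It contains $u$ and $v$, so $w(R^*)>\lambda$. Hence $D$ forms a frame with some subpath of $S$. Fix a window $A$; it suffices to construct $A$. If $D$ is the only long gap, then $R=B$ is constructible. The graph $G_0-N[R]$ contains $A$ and no blocker, so we are done by Lemma \ref{lem:geodesic}.

So let $D'$ be a second long gap. Then $R$ consists of $B_1$, $D'$, and $B_2$ in this order, where $B_i$ is a component of $B$ running from $d_i$ to an end $e_i$ of $D'$. Possibly $d_i=e_i$. By Lemma \ref{lem:gaps}, for $c\in\{d_1,e_1\}$ and $c'\in\{d_2,e_2\}$, the set $S\cup\{c,c'\}$ induces a $c$-$c'$ path. In particular the frame uses all of $S$. Let $\sigma(c,c')$ be the label of this path. The holes $D\cup S$ and $H=D'\cup S$ are light, so
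\begin{equation}\label{eq:two}
\ell(D)+\sigma(d_1,d_2)=p=\ell(D')+\sigma(e_1,e_2).
\end{equation}

Let $E_i$ be the shortest subpath of $D'$ starting at $e_i$ with $w(E_i\setminus\{e_i\})>\lambda$. It is constructible by Lemma \ref{lem:short}. Set $G_1=G_0-N[B\cup E_1\cup E_2]$, and note that $G_1$ contains $A$. Number the vertices of $D'$ as $0,\ldots,r$ from $e_1$ to $e_2$. For a blocker $y$ in $G_1$, all neighbours of $y$ in $R$ lie in $D'\setminus(E_1\cup E_2)$. Define $f(y)$, $g(y)$, $\alpha(y)$, and $\beta(y)$ as in (\ref{eq:ab}), now along $D'$.

The legs of $y$ give four holes:
$$L_1\cup B_1\cup[0,f(y)],\quad L_2\cup B_2\cup[g(y),r],\quad L_1\cup S\cup[g(y),r],\quad L_2\cup S\cup[0,f(y)].$$
The first two are light by Lemma \ref{lem:legs}. So are the last two, since they avoid $E_1\setminus\{e_1\}$ and $E_2\setminus\{e_2\}$ respectively, and these sets are heavier than $S$. Therefore
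\begin{align*}
\ell(L_1)+\ell(B_1)+\alpha(y)&=p=\ell(L_1)+\sigma(d_1,e_2)+\beta(y),\\
\ell(L_2)+\ell(B_2)+\beta(y)&=p=\ell(L_2)+\sigma(e_1,d_2)+\alpha(y).
\end{align*}
The first line shows that $\alpha(y)-\beta(y)$ does not depend on $y$. Adding the two lines gives
$$\ell(B_1)+\ell(B_2)=\sigma(d_1,e_2)+\sigma(e_1,d_2)=\sigma(d_1,d_2)+\sigma(e_1,e_2).$$
By (\ref{eq:two}), it follows that $\ell(C)=2p$.

\medskip\noindent{\bf Case 1: $p=0$.}

Since $\ell(C)\ne0$, there is no blocker in $G_1$. We are done by Lemma \ref{lem:geodesic}.

\medskip\noindent{\bf Case 2: $p\notin2\Gamma$.}

Let $y$ and $y'$ be distinct blockers in $G_1$, with link $Z$. Since $\lambda+w(Z)<w(D^*)$, every hole contained in $H\cup Z$ is light. So a $y$-$y'$ connector through $H$ that forms a hole with $Z$ has label $p-\ell(Z)$.

We first show that $f(y')\le g(y)+1$. If not, compare the connector with interior $[g(y),f(y')]$ and the connector that passes through $S$. Their labels agree, so
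$$\alpha(y')+\beta(y)-\ell(D')=\alpha(y)+\sigma(e_1,e_2)+\beta(y').$$
As $\alpha-\beta$ is constant, (\ref{eq:two}) gives $p=0$, a contradiction.

Call a blocker $y$ in $G_1$ {\em narrow} if $g(y)\le f(y)+2$, and {\em wide} otherwise. If $y$ and $y'$ are narrow, then $f(y)-3\le f(y')\le f(y)+3$ by the last paragraph. So some set $M\subseteq D'$ of at most seven vertices dominates all narrow blockers.

Next we show that any two wide blockers $y$ and $y'$ are adjacent. Suppose not, and assume $f(y)\le f(y')$. We find two anticomplete subpaths of $H$, each containing neighbours of both $y$ and $y'$.
\begin{itemize}
\item If $g(y)\ge f(y')+2$, take $[f(y),f(y')]$ and the subpath of $D'$ between $g(y)$ and $g(y')$.
\item Otherwise take the subpath of $D'$ between $g(y)$ and $f(y')$, and the subpath of $H$ from $g(y')$ through $S$ to $f(y)$.
\end{itemize}
In both cases the subpaths are anticomplete because $y$ and $y'$ are wide. They yield two $y$-$y'$ connectors, each of label $p-\ell(Z)$, which together form a light hole. So $p=2(p-\ell(Z))$, contradicting $p\notin2\Gamma$.

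Thus the blockers in $G_2=G_1-N[M]$ form a clique. If there are none, we are done. Otherwise choose a blocker $y$ in $G_2$ and a subpath $J$ of $A$ containing no neighbour of $y$, so that $J$ has as many vertices as possible. We allow $J$ to be empty. The graph $G_2-N[y]$ contains $J$ and no blocker, so $J$ is constructible by Lemma \ref{lem:geodesic}. If $J\ne A$, extend $J$ by one vertex to a subpath $J^+$ of $A$. By maximality, every blocker in $G_2$ has a neighbour in $J^+$. Deleting $N(J^+)\setminus C$ from $G_2$ therefore leaves $A$ and no blocker. A final application of Lemma \ref{lem:geodesic} shows that $A$ is constructible.
\end{proof}

\section{Completing the proof}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Delete the set given by Corollary \ref{cor:clean}. In the remaining graph $C$ is still critical, and there are no major vertices. If there is no shortcut, apply Lemma \ref{lem:short}. Otherwise $C$ is the union of $B$ and at most two long gaps, and these are constructible by Lemmas \ref{lem:gaps} and \ref{lem:long}. At no point does the number of operations depend on $G$, $w$, $\Gamma$, $\ell$, or $p$.
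\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:parity} and \ref{thm:main}]
Let $\mathcal H$ consist of the $k$-constructible sets that induce holes, with $k$ as in Theorem \ref{thm:structure}. The lightest hole with label different from $p$ is critical, so it lies in $\mathcal H$. It also has minimum weight among such holes for the original weights. For Theorem \ref{thm:parity}, output the lightest odd member and the lightest even member of $\mathcal H$, if they exist.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:basis}]
Let $C$ be a hole, and let $\Lambda\subseteq\Z^{E(G)}$ be the lattice generated by the lighter holes. Take $\Gamma=\Z^{E(G)}/\Lambda$ and $p=0$, and label each edge by the class of its unit vector. If $C\notin\Lambda$ then $C$ is critical, so $C\in\mathcal H$. The first assertion follows by induction on weight.

Over a field, the greedy algorithm produces a minimum-weight basis by selecting exactly the holes that are not in the span of lighter holes. Such a hole is not an integer combination of lighter holes, so it lies in $\mathcal H$.
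\end{proof}

Theorem \ref{thm:parity} solves the separation problem for the system requiring nonnegative vertex values that sum to at least $1$ on every odd hole. By the ellipsoid method \cite{gls}, we can therefore find a minimum-cost fractional transversal of the odd holes in polynomial time. The same holds for even holes.

We close with the limits of these results. A single vertex of weight $-1$, with all other weights $0$, asks for an odd or even hole through that vertex. Bienstock \cite{bienstock} proved that this is NP-hard.

Edge weights in $\{0,1\}$ are also hard. Given a 3-CNF formula with $h$ clauses, take vertices $z_0,\ldots,z_h$. For the $i$th clause add a triangle, one vertex per literal, complete to $z_{i-1}$ and $z_i$. Make complementary literals adjacent, and join $z_h$ to $z_0$ by a new path of length two or three, according to the desired parity. Give weight $1$ to the edges between literals and weight $0$ to all others. The holes of weight $0$ then correspond to consistent choices of one literal from each clause.

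Finally, our proof does not cover nonzero $p\in2\Gamma$. Nor does it find a hole with a prescribed label in general. In particular, it does not settle the detection of holes whose length is divisible by three.

\begin{thebibliography}{99}

\bibitem{bienstock} D.~Bienstock. On the complexity of testing for odd holes and induced odd paths. {\em Discrete Math.}, 90:85--92, 1991. Corrigendum, 102:109, 1992.

\bibitem{cl} H.-T. Cheong and H.-I. Lu. Finding a shortest even hole in polynomial time. {\em J. Graph Theory}, 99, 2022. arXiv:2008.06740.

\bibitem{cll} Y.-C. Chiu, K.-Y. Lai, and H.-I. Lu. Improved algorithms for recognizing perfect graphs and finding shortest odd and even holes. arXiv:2207.07613.

\bibitem{crst} M.~Chudnovsky, N.~Robertson, P.~Seymour, and R.~Thomas. The strong perfect graph theorem. {\em Ann. of Math.}, 164:51--229, 2006.

\bibitem{css} M.~Chudnovsky, A.~Scott, and P.~Seymour. Finding a shortest odd hole. {\em ACM Trans. Algorithms}, 17, 2021. arXiv:2004.11874.

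\bibitem{csss} M.~Chudnovsky, A.~Scott, P.~Seymour, and S.~Spirkl. Detecting an odd hole. {\em J. ACM}, 67(1), Article 5, 2020.

\bibitem{balanced} M.~Conforti, G.~Cornu\'ejols, A.~Kapoor, and K.~Vu\v{s}kovi\'c. Balanced $0,\pm1$ matrices II: Recognition algorithm. {\em J. Combin. Theory Ser. B}, 81:275--306, 2001.

\bibitem{even} M.~Conforti, G.~Cornu\'ejols, A.~Kapoor, and K.~Vu\v{s}kovi\'c. Even-hole-free graphs, part II: Recognition algorithm. {\em J. Graph Theory}, 40:238--266, 2002.

\bibitem{cook} L.~Cook and P.~Seymour. Detecting a long even hole. arXiv:2009.05691.

\bibitem{gls} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. The ellipsoid method and its consequences in combinatorial optimization. {\em Combinatorica}, 1:169--197, 1981.

\bibitem{horton} J.~D. Horton. A polynomial-time algorithm to find the shortest cycle basis of a graph. {\em SIAM J. Comput.}, 16:358--366, 1987.

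\bibitem{kk} W.~S. Kennedy and A.~D. King. Finding a smallest odd hole in a claw-free graph using global structure. arXiv:1103.6222.

\bibitem{rr} F.~Roussel and P.~Rubio. About skew partitions in minimal imperfect graphs. {\em J. Combin. Theory Ser. B}, 83:171--190, 2001.

\end{thebibliography}

\end{document}
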